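\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[all]{xy}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\renewcommand{\labelenumi}{{\rm(\alph{enumi})}}
\renewcommand{\theenumi}{\alph{enumi}}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bfk}{{\bf k}}

\begin{document}

\title[Novikov bialgebras via balanced pairs]{Novikov bialgebras via balanced pairs of operators: a short proof of a theorem of Hong, Bai and Guo}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{16T10, 17A30, 17A36, 17D25}
\keywords{Novikov algebra, Novikov bialgebra, antisymmetric infinitesimal bialgebra, differential algebra, quasiderivation}

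\begin{abstract}
Hong, Bai and Guo attached a family $(A,\circ_q,\Delta_q)$ to each commutative and cocommutative differential antisymmetric infinitesimal bialgebra. They proved that its member at $q=-\frac12$ is a Novikov bialgebra, and that all its members are under two additional conditions. We give a short, self-contained proof of both statements. In both cases the operators defining $\circ_q$ and $\Delta_q$ satisfy the same two identities, which do not involve $q$, and these turn each compatibility condition of a Novikov bialgebra into a one-line consequence of the infinitesimal bialgebra axiom. The proof needs no double construction and holds in any dimension. The same computation shows that either one of the two additional conditions is already sufficient.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Novikov algebras go back to the work of Gelfand and Dorfman~\cite{GD} and of Balinskii and Novikov~\cite{BN} on Hamiltonian structures. The basic example, due to S.~Gelfand, is a commutative associative algebra with a derivation $D$ and the product $a\circ b=aD(b)$. Both sides of this construction have bialgebra versions. Novikov bialgebras were defined in~\cite{HBG1}. Antisymmetric infinitesimal (ASI) bialgebras~\cite{Z,A,Bai} were given a differential version in~\cite{LLB}, in which the product carries a derivation $D$ and the coproduct $\delta$ carries a coderivation $Q$.

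Hong, Bai and Guo~\cite{HBG2} connected the two. For a commutative and cocommutative differential ASI bialgebra and a scalar $q$, they set
\begin{equation}\label{eq:family}
a\circ_q b:=a\,(D+qQ)(b),\qquad \Delta_q:=(\id\ot(Q+qD))\delta .
\end{equation}
Their main theorem \cite[Theorem~2.20]{HBG2} says that $(A,\circ_q,\Delta_q)$ is a Novikov bialgebra if $q=-\frac12$, and that it is one for every $q$ if $Q$ is also a derivation and $D$ is also a coderivation. The construction has since been studied for quasi-triangular bialgebras~\cite{CH}, and it has a noncommutative analogue~\cite{ZLYG}.

Two arguments are given in~\cite{HBG2}. The first expands the compatibility conditions in $D$, $Q$ and $q$, reduces them by a long computation to three tensor equations \cite[Proposition~2.19]{HBG2}, and verifies these in each of the two cases. The second \cite[Section~2.4]{HBG2} works on $A\oplus A^*$ for finite-dimensional $A$. It relies on two equivalence theorems, one between differential ASI bialgebras and double constructions~\cite{LLB}, and one between Novikov bialgebras and Manin triples~\cite{HBG1}.

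Our proof needs neither the expansion nor the equivalence theorems. In both cases of the theorem, the operators $P=D+qQ$ and $S=Q+qD$ satisfy
\[
P(a)b+aP(b)=-S(ab),\qquad (S\ot\id+\id\ot S)\delta=-\delta P .
\]
We call such a pair \emph{balanced}, and show that every balanced pair gives a Novikov bialgebra. Thus the construction factors as follows.
\[
\xymatrix@C=4pc{
\txt{differential ASI bialgebras\\ and $q$ as in the theorem}\ar[r]^-{\text{Lem.~\ref{lem:pair}}} &
\txt{balanced\\ pairs}\ar[r]^-{\text{Prop.~\ref{pro:bialg}}} &
\txt{Novikov\\ bialgebras}}
\]
The second arrow makes no reference to $D$, $Q$ or $q$. The first compatibility condition, which accounts for most of the computation in~\cite{HBG2}, is obtained by applying $\id\ot S$ to the infinitesimal bialgebra axiom for the elements $a$ and $P(b)$.

Some of the ingredients are already in~\cite{HBG2}. The two identities of Lemma~\ref{lem:pair} and the symmetry in Eq.~\eqref{eq:omega} occur in the proof of \cite[Proposition~2.19]{HBG2}, where they are applied to the second and third compatibility conditions. Our treatment of those two conditions is a condensed form of that one. What we add is that the two identities also give the first condition and the Novikov algebra and coalgebra axioms, in both cases of the theorem at once.

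The paper has two further sections. Section~\ref{s:main} contains the definitions and the whole proof of the theorem (Theorem~\ref{thm:main}), which uses no outside result. Section~\ref{s:more} is a supplement. It repeats the computation for an arbitrary $q$, which gives a compact necessary and sufficient condition and shows that either one of the two additional hypotheses can be dropped (Corollary~\ref{cor:one}).

\smallskip
\noindent
{\bf Notations.} The base field $\bfk$ is arbitrary, except that its characteristic is not $2$ whenever $\frac12$ appears. Vector spaces may be infinite-dimensional, and no unit or counit is assumed. We write $\tau(a\ot b)=b\ot a$. The commutative associative product $\cdot$ is written by juxtaposition, and $L_a(b):=ab$. For a second product $\circ$, we put
\[
a\star b:=a\circ b+b\circ a,\qquad L_\star(a)b:=a\star b,\qquad R_\circ(a)b:=b\circ a .
\]
Identities in $a,b,c$ are meant for all $a,b,c\in A$.

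\section{Deformation families of Novikov bialgebras via balanced pairs}\label{s:main}

After recalling the two kinds of bialgebras, we construct a Novikov bialgebra from a balanced pair. We then check that the operators in Eq.~\eqref{eq:family} are balanced under the hypotheses of Hong, Bai and Guo.

\subsection{Novikov bialgebras and differential ASI bialgebras}

A {\bf Novikov algebra} $(A,\circ)$ is an algebra in which $(a\circ b)\circ c$ is symmetric in $b,c$ and the associator $(a\circ b)\circ c-a\circ(b\circ c)$ is symmetric in $a,b$. Dually, a linear map $\Delta:A\to A\ot A$ makes $A$ a {\bf Novikov coalgebra} if
\begin{equation}\label{eq:conov}
(\tau\ot\id)(\id\ot\Delta)\tau\Delta=(\Delta\ot\id)\Delta
\end{equation}
and the coassociator $(\Delta\ot\id)\Delta-(\id\ot\Delta)\Delta$ is fixed by $\tau\ot\id$.

\begin{defi}\cite{HBG1}
A {\bf Novikov bialgebra} $(A,\circ,\Delta)$ consists of a Novikov algebra $(A,\circ)$ and a Novikov coalgebra $(A,\Delta)$ such that
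\begin{equation}\label{eq:N1}
\Delta(a\circ b)=(R_\circ(b)\ot\id)\Delta(a)+(\id\ot L_\star(a))(\Delta+\tau\Delta)(b),
\end{equation}
and such that each of the following two expressions is symmetric in $a,b$:
\begin{align}
U(a,b)&:=(L_\star(a)\ot\id)\Delta(b)-(\id\ot L_\star(a))\tau\Delta(b),\label{eq:N2}\\
V(a,b)&:=(\id\ot R_\circ(a)-R_\circ(a)\ot\id)(\Delta+\tau\Delta)(b).\label{eq:N3}
\end{align}
\end{defi}

A {\bf commutative and cocommutative ASI bialgebra} $(A,\cdot,\delta)$ is a commutative associative algebra with a coassociative coproduct $\delta=\tau\delta$ such that
\begin{equation}\label{eq:ASI}
\delta(ab)=(L_b\ot\id)\delta(a)+(\id\ot L_a)\delta(b).
\end{equation}
Subtracting the same formula for $\delta(ba)$ shows that
\begin{equation}\label{eq:omega}
\omega(a,b):=(\id\ot L_a-L_a\ot\id)\delta(b)\quad\text{is symmetric in $a,b$.}
\end{equation}
This is the antisymmetry axiom of~\cite{Bai}, which is therefore automatic here.

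\begin{defi}\cite{LLB,HBG2}
A {\bf commutative and cocommutative differential ASI bialgebra} $(A,\cdot,\delta,D,Q)$ is a triple $(A,\cdot,\delta)$ as above with linear maps $D,Q:A\to A$ such that
\begin{align}
D(ab)&=D(a)b+aD(b), & Q(ab)&=Q(a)b-aD(b),\label{eq:adm}\\
\delta Q&=(Q\ot\id+\id\ot Q)\delta, & \delta D&=(D\ot\id-\id\ot Q)\delta.\label{eq:coadm}
\end{align}
\end{defi}

\subsection{Construction of Novikov bialgebras from balanced pairs}

Let $(A,\cdot,\delta)$ be a commutative and cocommutative ASI bialgebra, and let $P,S:A\to A$ be linear maps. Put
\begin{equation}\label{eq:ops}
a\circ b:=aP(b),\qquad \Delta:=(\id\ot S)\delta .
\end{equation}
By commutativity and cocommutativity,
\begin{equation}\label{eq:free}
R_\circ(a)=L_{P(a)},\qquad \tau\Delta=(S\ot\id)\delta .
\end{equation}
We first treat the product and the coproduct separately.

\begin{lem}\label{lem:nov}
\begin{enumerate}
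\item\label{it:alg} If $a\star b=P'(ab)$ for some linear map $P':A\to A$, then $(A,\circ)$ is a Novikov algebra.
\item\label{it:coalg} If $\Delta+\tau\Delta=\delta S'$ for some linear map $S':A\to A$, then $(A,\Delta)$ is a Novikov coalgebra.
\end{enumerate}
\end{lem}

\begin{proof}
\eqref{it:alg} The element $(a\circ b)\circ c=aP(b)P(c)$ is symmetric in $b,c$. Using $a\circ u=P'(au)-P(a)u$ with $u=bP(c)$, we get
\[
(a\circ b)\circ c-a\circ(b\circ c)=\big(aP(b)+P(a)b\big)P(c)-P'(abP(c)),
\]
which is symmetric in $a,b$.

\eqref{it:coalg} The map $\delta_2:=(\delta\ot\id)\delta=(\id\ot\delta)\delta$ is fixed by $\tau\ot\id$. Let $S_i$ denote $S$ acting on the $i$-th factor of $A^{\ot3}$. Then
\[
(\Delta\ot\id)\Delta=S_2S_3\delta_2,\qquad (\id\ot\Delta)\tau\Delta=S_1S_3\delta_2,
\]
which gives Eq.~\eqref{eq:conov}. Since $(\id\ot\Delta)\Delta=(\id\ot\Delta)(\delta S'-\tau\Delta)$, the coassociator equals
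\[
(S_1+S_2)S_3\delta_2-S_3\delta_2S',
\]
which is fixed by $\tau\ot\id$.
\end{proof}

\begin{rmk}
The hypothesis in \eqref{it:alg} says that $P$ is a quasiderivation in the sense of Leger and Luks~\cite{LL}. A related extension of S.~Gelfand's construction, by admissible pairs of operators, is due to Liu and Bai~\cite{LB}.
\end{rmk}

To obtain a bialgebra, we ask that $P'=-S$ and $S'=-P$.

\begin{defi}
The pair $(P,S)$ is {\bf balanced} if the operations in Eq.~\eqref{eq:ops} satisfy
\begin{equation}\label{eq:bal}
L_\star(a)=-SL_a,\qquad \Delta+\tau\Delta=-\delta P .
\end{equation}
\end{defi}

\begin{pro}\label{pro:bialg}
If $(P,S)$ is balanced, then $(A,\circ,\Delta)$ is a Novikov bialgebra.
\end{pro}

\begin{proof}
Lemma~\ref{lem:nov} gives the algebra and coalgebra axioms. Replace $b$ by $P(b)$ in Eq.~\eqref{eq:ASI} and apply $\id\ot S$. The result is
\begin{equation}\label{eq:key}
\Delta(a\circ b)=(R_\circ(b)\ot\id)\Delta(a)+(\id\ot SL_a)\delta P(b).
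\end{equation}
This is Eq.~\eqref{eq:N1}, because the two signs in Eq.~\eqref{eq:bal} cancel. Substituting Eqs.~\eqref{eq:free} and \eqref{eq:bal} into Eqs.~\eqref{eq:N2} and \eqref{eq:N3} gives
\begin{align*}
U(a,b)&=(S\ot SL_a-SL_a\ot S)\delta(b)=(S\ot S)\,\omega(a,b),\\
V(a,b)&=-(\id\ot L_{P(a)}-L_{P(a)}\ot\id)\delta P(b)=-\omega(P(a),P(b)).
\end{align*}
Both are symmetric in $a,b$ by Eq.~\eqref{eq:omega}.
\end{proof}

\subsection{Balanced pairs via differential ASI bialgebras}

For the rest of the paper, $(A,\cdot,\delta,D,Q)$ is a commutative and cocommutative differential ASI bialgebra, $q\in\bfk$, and
\[
P:=D+qQ,\qquad S:=Q+qD,\qquad T:=D+Q,\qquad E:=(1+2q)T .
\]
The operations $\circ$ and $\Delta$ of Eq.~\eqref{eq:ops} are then $\circ_q$ and $\Delta_q$. Adding the two formulas in Eq.~\eqref{eq:adm}, and likewise those in Eq.~\eqref{eq:coadm}, and using commutativity and cocommutativity, we obtain
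\begin{equation}\label{eq:T}
T(ab)=T(a)b=aT(b),\qquad \delta T=(T\ot\id)\delta=(\id\ot T)\delta .
\end{equation}

\begin{lem}\label{lem:pair}
We have $L_\star(a)=(E-S)L_a$ and $\Delta+\tau\Delta=\delta(E-P)$.
\end{lem}

\begin{proof}
Write $P=(1-q)D+qT$ and $S=(1-q)Q+qT$. As $D$ is a derivation and $Q$ is a coderivation, Eq.~\eqref{eq:T} gives
\begin{align*}
P(a)b+aP(b)&=\big((1-q)D+2qT\big)(ab)=(E-S)(ab),\\
(S\ot\id+\id\ot S)\delta&=\delta\big((1-q)Q+2qT\big)=\delta(E-P).\qedhere
\end{align*}
\end{proof}

\begin{thm}[{Hong, Bai and Guo \cite[Theorem~2.20]{HBG2}}]\label{thm:main}
For a commutative and cocommutative differential ASI bialgebra $(A,\cdot,\delta,D,Q)$, the triple $(A,\circ_q,\Delta_q)$ of Eq.~\eqref{eq:family} is a Novikov bialgebra in each of the following cases.
\begin{enumerate}
\item\label{it:half} $q=-\frac12$.
\item\label{it:all} $q\in\bfk$ is arbitrary, and both
\begin{align}
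aQ(b)&=-aD(b),\label{eq:conda}\\
(\id\ot Q)\delta&=-(\id\ot D)\delta\label{eq:condb}
\end{align}
hold. This includes the case $Q=-D$.
\end{enumerate}
\end{thm}

\begin{proof}
In case \eqref{it:half} we have $E=0$. In case \eqref{it:all}, Eq.~\eqref{eq:T} gives $TL_a=0$ and $\delta T=0$. So $EL_a=0$ and $\delta E=0$ in both cases. Hence $(P,S)$ is balanced by Lemma~\ref{lem:pair}, and Proposition~\ref{pro:bialg} applies.
\end{proof}

\section{Novikov bialgebras via pairs that are not balanced}\label{s:more}

We now run the proof of Proposition~\ref{pro:bialg} for an arbitrary $q$, keeping the terms that contain $E$. This weakens the hypothesis of Theorem~\ref{thm:main}\,\eqref{it:all}. Two examples conclude the paper.

\subsection{The compatibility conditions: the general case}

All the additional terms are expressed through the single bilinear map
\begin{equation}\label{eq:Gamma}
\Gamma(a,b):=(\id\ot EL_a)\delta(b)=(\id\ot L_a)\delta E(b),
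\end{equation}
whose two forms agree by Eq.~\eqref{eq:T}. The next statement is a shorter form of the criterion in \cite[Proposition~2.19]{HBG2}.

\begin{pro}\label{pro:crit}
The triple $(A,\circ_q,\Delta_q)$ is a Novikov bialgebra if and only if
\begin{align}
(\id\ot S)\Gamma(a,b)-\Gamma\big(a,(E-P)(b)\big)&=0,\label{eq:c1}\\
(\id-\tau)(S\ot\id)\big(\Gamma(a,b)-\Gamma(b,a)\big)&=0,\label{eq:c2}\\
(\id-\tau)\big(\Gamma(P(a),b)-\Gamma(P(b),a)\big)&=0.\label{eq:c3}
\end{align}
\end{pro}

\begin{proof}
The algebra and coalgebra axioms hold for every $q$, by Lemmas~\ref{lem:nov} and~\ref{lem:pair}. Eq.~\eqref{eq:key} was derived without any assumption on $P$ and $S$. By that equation and Lemma~\ref{lem:pair}, the left side of Eq.~\eqref{eq:N1} minus its right side is
\begin{align*}
&(\id\ot SL_a)\delta P(b)-(\id\ot(E-S)L_a)\delta(E-P)(b)\\
&\qquad=(\id\ot SL_a)\delta E(b)-(\id\ot EL_a)\delta(E-P)(b),
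\end{align*}
which is the left side of Eq.~\eqref{eq:c1}. Eq.~\eqref{eq:free} and Lemma~\ref{lem:pair} also give
\begin{align*}
U(a,b)&=\big((E-S)L_a\ot S-S\ot(E-S)L_a\big)\delta(b)\\
&=(S\ot S)\,\omega(a,b)-(\id-\tau)(S\ot\id)\Gamma(a,b),\\
V(a,b)&=\omega\big(P(a),(E-P)(b)\big)=-\omega(P(a),P(b))+(\id-\tau)\Gamma(P(a),b).
\end{align*}
By Eq.~\eqref{eq:omega}, the symmetry of $U$ is equivalent to Eq.~\eqref{eq:c2}, and that of $V$ to Eq.~\eqref{eq:c3}.
\end{proof}

\subsection{Deformation families under a single condition}

\begin{cor}\label{cor:one}
If $(\id\ot L_a)\delta T=0$ for all $a\in A$, then $(A,\circ_q,\Delta_q)$ is a Novikov bialgebra for every $q\in\bfk$. In particular, either one of Eqs.~\eqref{eq:conda} and \eqref{eq:condb} is sufficient.
\end{cor}

\begin{proof}
The hypothesis gives $\Gamma=0$, so Proposition~\ref{pro:crit} applies. By Eq.~\eqref{eq:T}, the hypothesis can be written as $(\id\ot L_aT)\delta=0$. This follows from Eq.~\eqref{eq:conda}, which says that $L_aT=0$, and also from Eq.~\eqref{eq:condb}, which says that $(\id\ot T)\delta=0$.
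\end{proof}

\begin{rmk}
Eq.~\eqref{eq:conda} means that $Q$ is a derivation. It has appeared as the only hypothesis for coproducts that come from solutions of the Yang-Baxter equation. See \cite[Section~3.1]{HBG2}, where Eq.~\eqref{eq:condb} follows from it, and \cite[Theorem~II]{CH}. In general the two conditions are not equivalent, as the next example shows.
\end{rmk}

\begin{ex}
Let $A=\bfk[x,y]/(x,y)^2$, with basis $1,x,y$, and define
\begin{align*}
\delta(1)&=0, & \delta(x)&=y\ot y, & \delta(y)&=0,\\
D(1)&=0, & D(x)&=2x, & D(y)&=y,\\
Q(1)&=y, & Q(x)&=-2x, & Q(y)&=-y.
\end{align*}
Both iterated coproducts vanish. Eq.~\eqref{eq:ASI} is clear if $a=1$ or $b=1$, and all its terms vanish if $a,b\in\{x,y\}$. Eq.~\eqref{eq:adm} holds because $D$ is a derivation and $Q=L_y-D$. The two formulas in Eq.~\eqref{eq:coadm} read $0=0$ on $1$ and $y$. On $x$, both sides of the first equal $-2y\ot y$ and both sides of the second equal $2y\ot y$.

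Here Eq.~\eqref{eq:condb} holds since $T(y)=0$, while Eq.~\eqref{eq:conda} fails since $T(1)=y$. So Theorem~\ref{thm:main} covers only $q=-\frac12$. Corollary~\ref{cor:one} gives a Novikov bialgebra for every $q$, namely
\[
1\circ_q1=qy,\quad 1\circ_qx=2(1-q)x,\quad 1\circ_qy=(1-q)y,\quad \Delta_q(x)=(q-1)\,y\ot y,
\]
with all other products and coproducts of basis elements equal to zero.
\end{ex}

Some hypothesis is nevertheless needed to obtain the whole family.

\begin{ex}
The differential ASI bialgebra of \cite[Example~2.24]{HBG2} is $A=\bfk[x]/(x^2)$ with
\[
\delta(1)=0,\quad \delta(x)=x\ot x,\quad D(1)=0,\quad D(x)=x,\quad Q=\id-D .
\]
We have $\Gamma(1,x)=(1+2q)\,x\ot x$, and $\Gamma$ vanishes on the other pairs of basis elements. Also $S(x)=qx$, $(E-P)(x)=2qx$ and $(E-P)(1)=1+q$. Eqs.~\eqref{eq:c2} and \eqref{eq:c3} hold because $x\ot x$ is symmetric, and Eq.~\eqref{eq:c1} reduces to $q(1+2q)=0$. Thus $(A,\circ_q,\Delta_q)$ is a Novikov bialgebra exactly when $q=0$ or $q=-\frac12$.
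\end{ex}

\begin{thebibliography}{99}

\bibitem{A} M. Aguiar, Infinitesimal Hopf algebras, in: New Trends in Hopf Algebra Theory, \emph{Contemp. Math.} {\bf 267}, Amer. Math. Soc., 2000, 1--29.

\bibitem{Bai} C. Bai, Double constructions of Frobenius algebras, Connes cocycles and their duality, \emph{J. Noncommut. Geom.} {\bf 4} (2010), 475--530.

\bibitem{BN} A. A. Balinskii and S. P. Novikov, Poisson brackets of hydrodynamic type, Frobenius algebras and Lie algebras, \emph{Soviet Math. Dokl.} {\bf 32} (1985), 228--231.

\bibitem{CH} Z. Cui and B. Hou, Quasi-triangular Novikov bialgebras and related bialgebra structures, arXiv:2505.19579.

\bibitem{GD} I. M. Gelfand and I. Ya. Dorfman, Hamiltonian operators and algebraic structures related to them, \emph{Funct. Anal. Appl.} {\bf 13} (1979), 248--262.

\bibitem{HBG1} Y. Hong, C. Bai and L. Guo, Infinite-dimensional Lie bialgebras via affinization of Novikov bialgebras and Koszul duality, \emph{Comm. Math. Phys.} {\bf 401} (2023), 2011--2049.

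\bibitem{HBG2} Y. Hong, C. Bai and L. Guo, Deformation families of Novikov bialgebras via differential antisymmetric infinitesimal bialgebras, arXiv:2402.16155.

\bibitem{LL} G. F. Leger and E. M. Luks, Generalized derivations of Lie algebras, \emph{J. Algebra} {\bf 228} (2000), 165--203.

\bibitem{LLB} Y. Lin, X. Liu and C. Bai, Differential antisymmetric infinitesimal bialgebras, coherent derivations and Poisson bialgebras, \emph{SIGMA} {\bf 19} (2023), 018, 47 pages.

\bibitem{LB} G. Liu and C. Bai, Anti-pre-Lie algebras, Novikov algebras and commutative $2$-cocycles on Lie algebras, \emph{J. Algebra} {\bf 609} (2022), 337--379.

\bibitem{Z} V. N. Zhelyabin, Jordan bialgebras and their relation to Lie bialgebras, \emph{Algebra and Logic} {\bf 36} (1997), 1--15.

\bibitem{ZLYG} S. Zheng, Y. Li, L. Yang and L. Guo, Noncommutative Novikov bialgebras and differential antisymmetric infinitesimal bialgebras with weight, arXiv:2503.15701.

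\end{thebibliography}

\end{document}
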